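\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Pb}{P_{\text{b}}}
\newcommand{\eL}{e_{\text{L}}}
\newcommand{\eR}{e_{\text{R}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Exact Bit Error Probability for Viterbi Decoding\\ of Convolutional Codes on Arbitrary Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2011, Bocharova, Hug, Johannesson, and Kudryashov expressed the bit error probability for Viterbi decoding of a minimal convolutional encoder by finite matrices. Their expression applies to the binary symmetric channel and to the quantized additive white Gaussian noise (AWGN) channel when the decoder has finitely many metric states.

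In this paper, a closed form operator expression is proved for every noncatastrophic encoder on every binary-input memoryless channel, including asymmetric channels and the unquantized AWGN channel. For the latter, an explicit linear combination of finite matrix expressions is given, whose weights depend neither on the encoder nor on the signal-to-noise ratio. Using quantizers with at most $T$ levels, it has error at most $\exp(-\kappa\ln^2T)$, which decays faster than every power of $T$. Hence $k$ digits of the exact value can be computed in time $\exp(O(\sqrt{k}))$.

Finally, the bit error probability is shown to be a rational function of the channel probabilities for all real metrics if and only if the minimal codewords have bounded weight. For every other encoder it is in general not even algebraic, so finite matrices cannot suffice.
\end{abstract}

\section{Introduction}
Since 1971, the bit error probability $\Pb$ for Viterbi decoding has usually been estimated by Viterbi's upper bound \cite{Viterbi}. Exact results came slowly. For the binary symmetric channel (BSC), Best et al.\ \cite{Best} treated a $2$-state encoder in 1995, and Lentmaier et al.\ \cite{Lentmaier} a $4$-state encoder in 2004. In 2011, Bocharova et al.\ \cite{BHJK} obtained a general formula from a recurrent matrix equation and applied it also to the quantized additive white Gaussian noise (AWGN) channel. They assume a minimal encoder, transmission of the all-zero sequence, finitely many metric states, and the existence of the limit that defines $\Pb$. The finiteness assumption excludes decoding with unquantized channel outputs.

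Among related results, the erasure channel was analyzed by Kurkoski et al.\ \cite{Kurkoski}, and the $2$-state duobinary signal in Gaussian noise by Mertens and Van Droogenbroeck \cite{Mertens}. Recent bounds for the BSC are given in \cite{Kurmukova}. For continuous channels, density evolution \cite{RU} describes error probabilities through stationary distributions of the decoder's messages. Kuljus and Lember \cite{KL} proved that the Viterbi error rate exists for a wide class of hidden Markov models. We know of no earlier method that computes $\Pb$ for general encoders on the unquantized AWGN channel, to within $\varepsilon$, at a cost below a power of $1/\varepsilon$.

In this paper we prove three results.
\begin{itemize}
\item A closed form expression for $\Pb$ holds for every noncatastrophic encoder and every binary-input memoryless channel, with the maximum-likelihood metric or a mismatched one (Theorem~\ref{th:closed}). Only channels and metrics that never favor a transmitted zero are excluded.
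\item On the unquantized AWGN channel, a universal linear combination of finite matrix expressions, for quantizers with at most $T$ levels, equals $\Pb$ up to $\exp(-\kappa\ln^2T)$. This lowers the cost to $\exp(O(\sqrt{\ln(1/\varepsilon)}))$ (Theorem~\ref{th:awgn}).
\item A rational formula exists for all real metrics exactly when the minimal codewords have bounded weight (Theorem~\ref{th:finite}).
\end{itemize}

The first result combines the matrices of \cite{BHJK} with a known mechanism: certain received words force the decoder to forget its past. Such words are the barriers of Lember and Koloydenko \cite{LK}. They correspond to the memory loss property of max-plus products \cite{Mairesse}, which Baccelli and Hong \cite{BH} used to prove analyticity. The other two results are the main contribution. The second uses Richardson extrapolation, Ehrhart's lattice point counting \cite{BR}, and an isolation argument of Beier and V\"ocking \cite{BV} in the higher-order form of R\"oglin and Teng \cite{RT}. A related use of faces of small codimension appears in Barvinok's work \cite{Barvinok}. The third rests on jumps at rational metric ratios, of the kind known for random-field Ising chains \cite{DVP}.

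Section~\ref{sec:problem} formulates the problem. A recurrent operator equation is derived in Section~\ref{sec:recurrent} and solved in Section~\ref{sec:solving}. The unquantized AWGN channel is treated in Section~\ref{sec:awgn}, the existence of finite expressions in Section~\ref{sec:finite}, and examples follow in Section~\ref{sec:examples}.

\section{Problem Formulation via the Error Trellis}\label{sec:problem}
Consider a binary rate $R=b/c$ convolutional encoder in any linear time-invariant realization. Let $\Sigma$ be the space of states reachable from the zero state, $S=|\Sigma|$, and $\nu=\max\{1,\log_2S\}$. Any state can be driven to any state in exactly $\nu$ steps, and $\nu$ equiprobable inputs make the state uniform on $\Sigma$.

Section $t$ of the trellis joins time $t$ to time $t+1$ and has $2^bS$ branches. A branch $\xi$ goes from state $\xi^-$ to state $\xi^+$, and has output $v(\xi)\in\{0,1\}^c$ and information weight $\beta(\xi)$. The \emph{zero branch} leaves the zero state with zero input. Throughout, the encoder is \emph{noncatastrophic} in the following sense:
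\begin{equation}\label{eq:noncat}
\text{a closed path with all-zero output consists of zero branches only.}
\end{equation}
This holds for all minimal encoders, and for all noncatastrophic polynomial generator matrices in controller canonical form.

The information symbols are independent and equiprobable. The channel is memoryless, with binary input and an arbitrary output alphabet. The decoder maximizes the sum of a symbol metric $\mu(v,r)$ and resolves ties by fair coin-flipping. If $v$ is sent and $r$ is received, put
\[
y=\mu(v,r)-\mu(v\oplus1,r).
\]
We assume that $y\in(-\infty,\infty]$ and
\begin{equation}\label{eq:positive}
\Pr(y>0\mid v=0)>0 .
\end{equation}
For the maximum-likelihood metric this holds whenever the capacity is nonzero. We call the channel \emph{symmetric} if the distribution of $y$ does not depend on $v$.

Subtract the transmitted path from all paths. By linearity, the decoder then works on the same trellis, now describing errors. It minimizes the \emph{cost} $\sum_t\ip{v(\xi_t)}{\bs y_t}$, where $\bs y_t$ is the $c$-tuple of values $y$ in section $t$ and $0\cdot\infty=0$. A path is \emph{optimal} if its cost is finite and smallest among the competing paths. Nodes of infinite cost are ignored. The survivor at a node is obtained by going backward and choosing uniformly among the entering branches that lie on an optimal path to that node. Hence:
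\begin{equation}\label{eq:trace}
\text{the distribution of the survivor depends only on the set of optimal paths.}
\end{equation}

Start in the zero state and let $W_t(\sigma)$ be the information weight of the survivor at state $\sigma$ and time $t$. Then $W_t(0)$ is the number of bit errors in a terminated transmission. As in \cite{BHJK}, we seek
\begin{equation}\label{eq:def}
\Pb=\lim_{t\to\infty}\frac{E[W_t(0)]}{tb}.
\end{equation}

\begin{lemma}\label{lem:zero}
A path of $2\nu$ branches with all-zero output is in the zero state after $\nu$ branches.
\end{lemma}
\begin{IEEEproof}
Let $V_j$ be the subspace of states from which a zero-output path of length $j$ starts. These subspaces decrease, and $V_j$ determines $V_{j+1}$, so $V_\nu=V_{\nu+1}$. Thus the middle state starts an infinite zero-output path. This path repeats a state, which is zero by \eqref{eq:noncat}. The same argument applies backward in time. So the middle state lies on a closed zero-output path, and is zero.
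\end{IEEEproof}

By \eqref{eq:positive} we can fix a set $\mathcal I$, equal to $\{\infty\}$ or to $[\lambda,2\lambda]$ with $0<\lambda<\infty$, such that $\Pr(y\in\mathcal I\mid v=0)>0$. Put $h=2\nu(4\nu c+1)$. The sections $t-h,\dots,t+h-1$ form a \emph{reset block} with center $t$ if all their values $y$ belong to $\mathcal I$.

\begin{lemma}\label{lem:reset}
An optimal path that traverses a reset block is in the zero state at its center.
\end{lemma}
\begin{IEEEproof}
If $\mathcal I=\{\infty\}$, the output in the block is zero and Lemma~\ref{lem:zero} applies. Otherwise, compare the part inside the block with a path that has the same end states and uses zero branches except in the first and last $\nu$ sections. That path costs at most $4\nu c\lambda$, so the optimal one has output weight at most $4\nu c$ in the block. Each half of the block consists of $4\nu c+1$ groups of $2\nu$ sections, and in one of them the output is zero. By Lemma~\ref{lem:zero}, the path visits the zero state in each half. Between these visits its cost is at most $0$. So its output there is zero, and by \eqref{eq:noncat} it stays in the zero state.
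\end{IEEEproof}

The inputs may drive the transmitted state to zero in $\nu$ steps and keep it there. Hence, whatever the past, the next $\nu+2h$ sections contain a reset block with probability at least
\[
\theta=2^{-b(\nu+2h)}\Pr(y\in\mathcal I\mid v=0)^{2hc}>0 .
\]
So $k$ consecutive sections contain no reset block with probability at most
\[
\epsilon_k=(1-\theta)^{\lfloor k/(\nu+2h)\rfloor}.
\]

\section{A Recurrent Operator Equation for the Information Weights}\label{sec:recurrent}
Let $\tau_t$ be the transmitted state. Let $\phi_t:\Sigma\to(-\infty,\infty]$ be the vector of survivor costs, normalized so that $\phi_t(0)=0$. We call it the \emph{metric state}. Initially it is $\phi^0=(0,\infty,\dots,\infty)$. One decoding step replaces $\phi$ by
\[
\phi'(\sigma)=\psi(\sigma)-\psi(0),\qquad
\psi(\sigma)=\min_{\xi^+=\sigma}\big\{\phi(\xi^-)+\ip{v(\xi)}{\bs y}\big\},
\]
and $\tau$ by the next transmitted state $\tau'$. Put $\chi_\xi=1/j$ if $\xi$ is one of exactly $j$ branches attaining a finite minimum $\psi(\xi^+)$, and $\chi_\xi=0$ otherwise.

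Consider the bounded Borel functions $f$ of the triples $(\tau,\phi,\sigma)$ with $\phi(\sigma)<\infty$, with the supremum norm. On this space define
\begin{align*}
(Af)(\tau,\phi,\sigma)&=E\Big[\sum_{\xi^-=\sigma}\chi_\xi\,f(\tau',\phi',\xi^+)\Big],\\
(Bf)(\tau,\phi,\sigma)&=E\Big[\sum_{\xi^-=\sigma}\chi_\xi\,\beta(\xi)\,f(\tau',\phi',\xi^+)\Big],
\end{align*}
where the expectations are over the input and the channel in one section. For symmetric channels $\tau$ can be omitted. Let $\bs 1_0$ be the indicator function of $\sigma=0$, and let $\delta f=f(0,\phi^0,0)$.

Define linear functionals $\bs w_t$ and $\bs b_t$ by
\[
\bs w_tf=E\Big[\sum_\sigma W_t(\sigma)f(\tau_t,\phi_t,\sigma)\Big],\qquad
\bs b_tf=E\Big[\sum_\sigma f(\tau_t,\phi_t,\sigma)\Big],
\]
with sums over the states of finite cost. The branch $\xi$ survives with probability $\chi_\xi$, and then $W_{t+1}(\xi^+)=W_t(\xi^-)+\beta(\xi)$. Therefore
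\[
\bs w_{t+1}=\bs w_tA+\bs b_tB,\qquad \bs b_{t+1}=\bs b_tA,\qquad \bs w_0=0,\quad \bs b_0=\delta,
\]
and iteration gives
\begin{equation}\label{eq:sum}
E[W_t(0)]=\bs w_t\bs 1_0=\sum_{j=0}^{t-1}\delta A^jBA^{t-1-j}\bs 1_0 .
\end{equation}

As an illustration, take $G(D)=(1\quad 1+D)$ on the unquantized AWGN channel. The metric state is the real number $\phi=\phi(1)$, and
\begin{align*}
\phi'&=y_1+\operatorname{sgn}(\phi y_2)\min\{|\phi|,|y_2|\},\\
(Af)(\phi,0)&=E\big[1\{y_2>-\phi\}f(\phi',0)+1\{y_2<\phi\}f(\phi',1)\big],\\
(Af)(\phi,1)&=E\big[1\{y_2<-\phi\}f(\phi',0)+1\{y_2>\phi\}f(\phi',1)\big].
\end{align*}
The operator $B$ keeps only the terms containing $f(\phi',1)$.

\section{Solving the Recurrent Equation}\label{sec:solving}
The following lemma takes the place of the Perron--Frobenius argument in \cite{BHJK}.

\begin{lemma}\label{lem:gap}
There are a function $\eR$ and a bounded functional $\eL$ with $\delta\eR=\eL\bs 1_0=1$, $A\eR=\eR$, and $\eL A=\eL$, such that
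\[
\|A^n-\eR\eL\|\le 8S\epsilon_k\qquad\text{for } n\ge2k+\nu .
\]
\end{lemma}
\begin{IEEEproof}
Run the decoder from $(\tau,\phi)$, with initial costs $\phi$. Then $(A^nf)(\tau,\phi,\sigma)$ is the expectation of
\begin{equation}\label{eq:rv}
\sum_{\sigma'}1\{\text{the survivor at $\sigma'$ at time $n$ starts in $\sigma$}\}\,f(\tau_n,\phi_n,\sigma').
\end{equation}
Let $X_1$ be the indicator that the survivor at the zero state at time $k$ starts in $\sigma$. Let $X_2=\sum_{\sigma'}f(\tau_n,\phi_n^*,\sigma')$, where $\phi_n^*$ is obtained by restarting the decoder from $\phi^0$ at time $n-k$.

Suppose that both the first $k$ and the last $k$ sections contain a reset block. By Lemma~\ref{lem:reset}, all survivors from time $k$ on extend the survivor at the zero state at the first center. Also $\phi_n=\phi_n^*$, since both equal the metric state obtained by starting from $\phi^0$ at the second center. So \eqref{eq:rv} equals $X_1X_2$, except with probability at most $2\epsilon_k$. Both quantities are bounded by $S\|f\|$.

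Since $n-2k\ge\nu$, the state $\tau_{n-k}$ is uniform and independent of the first $k$ sections. Hence $X_1$ and $X_2$ are independent. We have $E[X_1]=(A^k\bs 1_0)(\tau,\phi,\sigma)$ and $E[X_2]=\ell_kf$, where the functional $\ell_k$ does not depend on $n$ or on $(\tau,\phi,\sigma)$. Thus
\[
\|A^n-(A^k\bs 1_0)\ell_k\|\le4S\epsilon_k .
\]
It follows that $A^n$ converges in norm to some $A^\infty$, with $\|A^n-A^\infty\|\le8S\epsilon_k$. Put $\eR=A^\infty\bs 1_0$ and $\eL=\delta A^\infty$. From $\phi^0$ every survivor starts in the zero state, so $\delta A^k\bs 1_0=1$. Applying $\delta$ to the last display shows that $\ell_k\to\eL$. Hence $A^\infty=\eR\eL$, and the stated identities follow.
\end{IEEEproof}

By Lemma~\ref{lem:gap}, the $j$th term of \eqref{eq:sum} equals $\eL B\eR+O(\rho^j+\rho^{t-1-j})$ for some $\rho<1$. So $E[W_t(0)]=t\,\eL B\eR+O(1)$.

The eigenvectors can be eliminated. Let $J$ be the rank one operator $Jf=(\delta f)\bs 1_0$. Applying $\eL$ to the equation $(I-A+J)f=u$ shows that it is equivalent to
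\[
\delta f=\eL u,\qquad (I-A)f=u':=u-(\eL u)\bs 1_0 .
\]
Since $\eL u'=0$, the series $\sum_{n\ge0}A^nu'$ converges and solves the second equation. All other solutions differ from it by multiples of $\eR$, and exactly one of them satisfies the first equation. So $I-A+J$ has a bounded inverse. Moreover, $(I-A+J)\eR=\bs 1_0$ and $\eL(I-A+J)=\delta$. We have proved the following.

\begin{theorem}\label{th:closed}
For every noncatastrophic encoder, and every binary-input memoryless channel and metric satisfying \eqref{eq:positive}, the limit \eqref{eq:def} exists, $E[W_t(0)]=tb\Pb+O(1)$, and
\begin{equation}\label{eq:closed}
\Pb=\frac1b\,\eL B\eR=\frac1b\,\delta\,(I-A+J)^{-1}B\,(I-A+J)^{-1}\bs 1_0 .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
(i) If $y$ is an integer with $|y|\le Y$, then \eqref{eq:closed} holds with finite matrices, built on at most $(4\nu cY+2)^{S-1}$ metric states. In particular, for a finite output alphabet and an integer metric, $\Pb$ is a rational function of the transition probabilities.

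(ii) For a finite output alphabet and any fixed real metric, $\Pb$ is an analytic function of the transition probabilities wherever \eqref{eq:positive} holds. On the unquantized AWGN channel it is an analytic function of the signal amplitude.
\end{corollary}
\begin{IEEEproof}
The proof above remains valid if only the metric states reachable from $\phi^0$ are used. At time $t$, every finite survivor cost lies within $\nu cY$ of the smallest cost at time $\max\{0,t-\nu\}$. So the finite entries of $\phi_t$ have modulus at most $2\nu cY$, which gives (i).

For (ii), $A$ and $B$ are polynomials in the transition probabilities. On the AWGN channel they are entire functions of the amplitude $s$, since $s\mapsto e^{-(y-s)^2/2}$ is entire with values in $L^1$. Inversion preserves analyticity.
\end{IEEEproof}

For symmetric channels, part (i) is the formula of \cite{BHJK}, now proved without assuming minimality, irreducibility, or the existence of the limit.

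We shall also need a finite window version. Take $2L+1$ sections, starting and ending in the zero state, and put $N=c(2L+1)$. For $\bs y\in\mathbb R^N$, let $F_L(\bs y)\in[0,1]$ be the expected information weight of the middle branch of the survivor, divided by $b$. By \eqref{eq:trace}, $F_L(\bs y)$ is a rational number that depends only on the set of optimal paths.

\begin{lemma}\label{lem:window}
For a symmetric channel with finite $y$,
\[
|\Pb-E[F_L]|\le2\Pr(L\text{ consecutive sections contain no reset block})\le2\epsilon_L .
\]
\end{lemma}
\begin{IEEEproof}
For $L\le j<t-L$, compare branch $j$ of the survivor at the zero state at time $t$ with the middle branch for the window $j-L,\dots,j+L$. Suppose that the $L$ sections on each side of $j$ contain a reset block. Then both survivors pass through the zero state at the two centers, and the optimal paths between the centers are the same. So the two branches have the same conditional distribution. Average over $j$ and let $t\to\infty$.
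\end{IEEEproof}

\section{Computing the Bit Error Probability for the Unquantized AWGN Channel}\label{sec:awgn}
After scaling, $y$ is Gaussian with variance $1$ and mean $s=\sqrt{2RE_{\text b}/N_0}$. We shall evaluate \eqref{eq:closed} by extrapolating from quantized channels. Choose a large integer $H$ and put
\[
d=\lceil\ln^2H\rceil,\qquad \eta=H^{-2}.
\]
Let $P(n)$ be the bit error probability when $y$ is rounded to the nearest multiple of $\eta/n$ and clipped to $[-d,d]$. This corresponds to a uniform quantizer with $2dH^2n+1$ levels, so Corollary~\ref{cor}(i) gives $P(n)$ by finite matrices. We also write $P(\infty)=\Pb$.

The idea is as follows. On a small cube, a quantized error probability is close to a weighted count of lattice points in polytopes. Such a count is an explicit kind of function of $n$, with oscillating terms whose periods are the denominators of the vertices. On almost all cubes these denominators are small, and then a single linear filter recovers the limit $n\to\infty$ exactly.

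\subsection{The extrapolation rule}
Put
\[
\Gamma(z)=\sum_k\Gamma_kz^k=\prod_{q=1}^H\Big(\frac{1+z+\dots+z^{q-1}}{q}\Big)^{d+1},\qquad
n_j=\Big\lfloor\frac{(d+1)^4H^2}{j^2}\Big\rfloor\quad(1\le j\le d+1).
\]
For a sequence $f$, define
\begin{equation}\label{eq:rule}
\mathcal E[f]=\sum_{j=1}^{d+1}\sum_k\frac{\Gamma_k\,(n_j+k)^d}{\prod_{i\ne j}(n_j-n_i)}\,f(n_j+k).
\end{equation}
The $\Gamma_k$ are nonnegative, sum to $1$, and vanish for $k>dH^2$. So all arguments of $f$ lie between $(d+1)^2H^2$ and $2(d+1)^4H^2$.

\begin{lemma}\label{lem:rule}
(i) The absolute values of the weights in \eqref{eq:rule} sum to at most $11(d+1)$.

(ii) Suppose that $f(n)\to f(\infty)$ and that
\begin{equation}\label{eq:quasi}
n^df(n)=\sum_\zeta\pi_\zeta(n)\,\zeta^n\qquad\text{for all } n\ge(d+1)^2H^2,
\end{equation}
where $\zeta$ runs over the roots of unity of order at most $H$ and the $\pi_\zeta$ are polynomials of degree at most $d$. Then $\mathcal E[f]=f(\infty)$.
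\end{lemma}
\begin{IEEEproof}
(i) Write $m=d+1$ and $x_j=m^4H^2/j^2$. For the unrounded nodes,
\[
\prod_{i\ne j}\frac{x_j}{|x_j-x_i|}=\prod_{i\ne j}\frac{i^2}{|i^2-j^2|}=\frac{2\,(m!)^2}{(m-j)!\,(m+j)!}\le2 .
\]
Since $|x_j-x_i|\ge2m$, we have $|n_j-n_i|\ge(1-\frac1{2m})|x_j-x_i|$. Hence $n_j^d/\prod_{i\ne j}|n_j-n_i|\le4$. Finally, $(n_j+k)^d\le(1+d/m^2)^dn_j^d\le e\,n_j^d$, and $4e<11$.

(ii) The coefficients of $n^d$ in the $\pi_\zeta$, multiplied by $\zeta^n$ and summed, form a periodic sequence that converges to $f(\infty)$. Its mean is the coefficient of $n^d$ in $\pi_1$, which therefore equals $f(\infty)$.

Each $\zeta\ne1$ is a zero of $\Gamma$ of multiplicity at least $d+1$, so $\sum_k\Gamma_k\pi_\zeta(n+k)\zeta^k=0$. Thus $\sum_k\Gamma_k(n+k)^df(n+k)=\sum_k\Gamma_k\pi_1(n+k)$. This is a polynomial in $n$ of degree at most $d$, in which $n^d$ has coefficient $f(\infty)$. Its divided difference at $n_1,\dots,n_{d+1}$ is that coefficient, and this divided difference is \eqref{eq:rule}.
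\end{IEEEproof}

\subsection{Good cubes}
Let $L$ be the largest integer with $N=c(2L+1)\le d/2$. By \eqref{eq:noncat}, we may identify the paths of the window with their output words in $\{0,1\}^N$.

For $a\in\mathbb Z^N$, call $\eta(a+[0,1)^N)$ the \emph{cube} $a$. It is \emph{good} if the words that are optimal at some point of its closure span a real affine space of dimension at most
\[
K=\lfloor\ln H/\ln(2^bS)\rfloor .
\]
The next lemma, whose argument follows \cite{BV,RT}, will show that bad cubes are rare.

\begin{lemma}\label{lem:iso}
Call a word \emph{$\varrho$-optimal} if its cost exceeds the minimum by at most $\varrho$. The probability that there are $k+1$ affinely independent $\varrho$-optimal words is at most $(2^{k+1}N\varrho)^k$.
\end{lemma}
\begin{IEEEproof}
If such words exist, their restrictions $u_0,\dots,u_k$ to some set $\mathcal J$ of $k$ coordinates are still affinely independent. There are at most $N^k2^{k(k+1)}$ choices of $\mathcal J$ and $u_0,\dots,u_k$. Fix one, and condition on the coordinates of $\bs y$ outside $\mathcal J$.

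The least cost of a word with restriction $u_i$ is a constant plus $\ip{u_i}{\bs y_{\mathcal J}}$. These $k+1$ costs must lie within $\varrho$ of one another. So each $\ip{u_i-u_0}{\bs y_{\mathcal J}}$, $1\le i\le k$, lies in a fixed interval of length $2\varrho$. The matrix with rows $u_i-u_0$ is integral and nonsingular, so $\bs y_{\mathcal J}$ lies in a set of volume at most $(2\varrho)^k$. Each coordinate has density less than $1/2$, so this has probability at most $\varrho^k$.
\end{IEEEproof}

The \emph{denominator} of a rational vector $x$ is the least positive integer $q$ such that $qx$ is integral.

\begin{lemma}\label{lem:vertex}
If the cube $a$ is good, then $a+[0,1)^N$ is a finite disjoint union of relatively open simplices, on each of which $F_L$ is constant, and whose vertices have denominators at most $H$.
\end{lemma}
\begin{IEEEproof}
Optimality is unchanged by positive scaling. Split $a+[0,1)^N$ into relatively open faces, and split each face according to the set $\mathcal S$ of optimal words. Each nonempty piece is a relatively open polytope on which $F_L$ is constant. Its closure consists of the points of the closed face at which all words of $\mathcal S$ are optimal. A polytope can be triangulated without new vertices, so it suffices to bound the denominator of a vertex $x$ of this closure.

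Let $\mathcal J$ be the set of noninteger coordinates of $x$. Suppose that a vector $u$ supported on $\mathcal J$ gives equal cost to all words optimal at $x$. Then $x\pm\varepsilon u$ belongs to the closure for small $\varepsilon$, so $u=0$. Since the cube is good, it follows that $|\mathcal J|\le K$.

Now take as unknowns the $x_i$ with $i\in\mathcal J$, and a cost $\psi$ for each node on a path optimal at $x$, with $\psi=0$ at the initial node. For each branch $\xi$ on such a path, say in section $t$, impose
\[
\psi(t+1,\xi^+)-\psi(t,\xi^-)=\ip{v(\xi)}{x_t},
\]
where $x_t$ is the part of $x$ in section $t$. The constant terms are integers, and the true values solve the system. By the previous paragraph, the homogeneous system has only the zero solution. So we can select a nonsingular square subsystem.

The columns of $\psi$ come from the incidence matrix of a directed graph, all of whose minors are $0$ or $\pm1$. Each of the other $|\mathcal J|$ columns has at most $2^bS$ nonzero entries, all of modulus $1$. Expanding along these columns bounds the determinant by $(2^bS)^K\le H$. Cramer's rule completes the proof.
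\end{IEEEproof}

\subsection{The error estimate}
Let $Q_n\bs y$ be $\bs y$ rounded to the nearest point of $(\eta/n)\mathbb Z^N$, and let $Q_\infty\bs y=\bs y$. Let $g$ be the density of $\bs y\in\mathbb R^N$, and let $g_a$ be its Taylor polynomial of total degree $d-N$ at $\eta a$. For $1\le n\le\infty$ put
\[
f_a(n)=\int_{\{\bs y:\;Q_n\bs y\in\text{cube }a\}}F_L(Q_n\bs y)\,g_a(\bs y)\,d\bs y,\qquad
f(n)=\sum_{a\text{ good}}f_a(n).
\]

\emph{The rule is exact for $f$.} For finite $n$,
\[
n^df_a(n)=\sum_{z\in\mathbb Z^N\cap\, n(a+[0,1)^N)}F_L(z/n)\,\Pi(z,n),\qquad
\Pi(z,n)=\eta^Nn^{d-N}\int_{[-\frac12,\frac12]^N}g_a\Big(\frac{\eta(z+u)}n\Big)du .
\]
Here $\Pi$ is a polynomial in $(z,n)$ of total degree at most $d-N$.

Let $a$ be good. Consider one simplex from Lemma~\ref{lem:vertex}, with vertices $x_i$ (at most $N+1$ of them) and denominators $q_i\le H$. The integer pairs $(z,n)$ with $n\ge1$ and $z/n$ in the simplex have a unique representation
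\[
(z,n)=(z',n')+\sum_il_iq_i(x_i,1),\qquad l_i\in\{0,1,2,\dots\},
\]
where $(z',n')$ is one of the finitely many integer points $\sum_it_iq_i(x_i,1)$ with $0<t_i\le1$. So the sum of $\Pi(z,n)X^n$ over these pairs is a finite linear combination of terms
\[
X^{n'}\prod_i\sum_{l\ge0}l^{m_i}X^{q_il},\qquad \sum_im_i\le d-N .
\]
Each term is a rational function of $X$ of degree at most $n'\le(N+1)H$. Its poles are roots of unity of order at most $H$, with multiplicity at most $\sum_i(m_i+1)\le d+1$. By partial fractions, $f_a$ has the form \eqref{eq:quasi}.

Also $f_a(n)\to f_a(\infty)$, because $F_L$ is constant on each of finitely many simplices. Lemma~\ref{lem:rule} gives $\mathcal E[f_a]=f_a(\infty)$. The sum defining $f$ converges absolutely by estimate 4) below, so
\begin{equation}\label{eq:exact}
\mathcal E[f]=f(\infty).
\end{equation}

\emph{The sequence $f$ is close to $P$.} We pass from $P(n)$ to $f(n)$ in four steps. The bounds hold for large $H$, uniformly in $1\le n\le\infty$.

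1) Restrict to the window. Every quantizer maps $\mathcal I=[1,2]$ into itself, so one value of $\theta$ serves for all $n$. By Lemma~\ref{lem:window}, the error is at most $2\epsilon_L$, and $L$ is of order $d$.

2) Remove the clipping. The error is at most $N\Pr(|y|>d)\le e^{-d}$.

3) Discard the bad cubes. If $Q_n\bs y$ lies in the cube $a$, then $\bs y$ is within $2\eta$ of every point of its closure, in each coordinate. So a word that is optimal at such a point is $2N\eta$-optimal at $\bs y$. Apply Lemma~\ref{lem:iso} with $k=K+1$ and use $2^K\le H$. The error is at most
\[
\Big(\frac{8N^2}H\Big)^{K+1}\le H^{-(K+1)/2}\le\exp\Big(-\frac{\ln^2H}{2\ln(2^bS)}\Big).
\]

4) Replace $g$ by $g_a$. If $Q_n\bs y$ lies in the cube $a$, then $u=\bs y-\eta a$ satisfies $\|u\|_\infty\le\eta$. For complex $z$ with $|z|=H$ we have $|z-1|\eta\le2/H$, and hence
\[
|g(\eta a+zu)|=|g(\bs y+(z-1)u)|\le\bar g(\bs y):=g(\bs y)\exp\Big(\frac2H\sum_{i=1}^N|y_i-s|+\frac{2N}{H^2}\Big).
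\]
Cauchy's estimate in the variable $z$ gives $|g(\bs y)-g_a(\bs y)|\le H^{-(d-N)}\bar g(\bs y)$. Since $\int\bar g=e^{O(N/H)}\le2$, the total error over all cubes is at most $2H^{-d/2}$.

Thus $|P(n)-f(n)|\le\exp(-\kappa'\ln^2H)$ for all $n$ and some $\kappa'>0$. Together with \eqref{eq:exact} and Lemma~\ref{lem:rule}(i), this yields
\[
|\mathcal E[P]-\Pb|\le(11d+12)\exp(-\kappa'\ln^2H).
\]
For large $H$, the quantizers used have at most $T=H^5$ levels.

To obtain $k$ digits, it suffices to take $\ln H=O(\sqrt k)$. Then there are $H^{O(1)}$ quantizers, each with matrices of size $H^{O(1)}$ by Corollary~\ref{cor}(i). By Lemma~\ref{lem:gap}, $\delta A^jBA^j\bs 1_0/b$ approximates $P(n)$ well enough for some $j=O(k)$, uniformly in $n$. The matrix entries are sums of products of Gaussian interval probabilities. Since $\|A^j\|\le S$ by \eqref{eq:rv}, a working precision of $O(k)$ digits suffices. We arrive at the following result.

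\begin{theorem}\label{th:awgn}
For every noncatastrophic encoder and every signal-to-noise ratio there is a $\kappa>0$ such that, for all sufficiently large $H$, the bit error probability on the unquantized AWGN channel satisfies
\[
\Bigg|\Pb-\sum_{j=1}^{d+1}\sum_k\frac{\Gamma_k\,(n_j+k)^d}{\prod_{i\ne j}(n_j-n_i)}\,P(n_j+k)\Bigg|\le\exp(-\kappa\ln^2T),\qquad T=H^5 .
\]
The weights depend only on $H$, and each $P(n)$ is a finite matrix expression for a uniform quantizer with at most $T$ levels. For a fixed encoder and a fixed rational $s$, the value $\Pb$ can be computed to within $10^{-k}$ in $\exp(O(\sqrt k))$ bit operations.
\end{theorem}

\section{When Does a Finite Expression Exist?}\label{sec:finite}
Finite matrices with polynomial entries always give a rational function of the transition probabilities. We now determine when such a function exists for all real metrics.

In this section the trellis is infinite in both directions. A \emph{codeword} is the output of a path with finitely many nonzero branches. By \eqref{eq:noncat}, it determines that path. A nonzero codeword is \emph{minimal} if its support does not properly contain the support of another nonzero codeword. Every codeword is a sum of minimal codewords with disjoint supports. A branch or path is \emph{covered} by a sequence $v$ if its output vanishes wherever $v$ does.

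\subsection{Minimal codewords of bounded weight}
Suppose that all minimal codewords have weight at most $w$. Take the difference of two terminated paths of length $t$, and decompose it into minimal codewords. By Lemma~\ref{lem:zero}, those that avoid the first and last $\nu$ sections are themselves terminated paths of length $t$. There are at most $2\nu c$ others, and their sum is also such a path. So the difference is a sum of terminated paths with disjoint supports and weights at most $2\nu cw$.

Changes of cost are additive over disjoint supports. Hence a terminated path is optimal if and only if its cost cannot be lowered by adding a terminated path of weight at most $2\nu cw$. The set of optimal paths therefore depends only on the signs of the sums $\sum\pm y_i$ with at most $2\nu cw$ terms.

For a finite output alphabet, these sums are finitely many integer linear forms in the numbers $\mu(0,r)-\mu(1,r)$. Any sign pattern of such forms that occurs at a real point also occurs at an integer point. So by \eqref{eq:trace} the metric can be replaced by an integer metric without changing $\Pb$. By Corollary~\ref{cor}(i), $\Pb$ is rational.

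\subsection{Minimal codewords of unbounded weight}
We construct a dense set of metrics at which a Taylor coefficient of $\Pb$ jumps.

\begin{lemma}\label{lem:periodic}
If the weights of the minimal codewords are unbounded, then there is a periodic path $\omega$ that avoids the zero state and covers no doubly infinite path other than $0$ and $\omega$.
\end{lemma}
\begin{IEEEproof}
Take a minimal codeword $v$ with more than $S2^S$ nonzero sections. Let $Z_t$ be the set of states at time $t$ that can be reached from the zero state along paths covered by $v$. Then $Z_{t+1}$ is determined by $Z_t$ and section $t$ of $v$. If $t$ precedes the last nonzero section of $v$, then no nonzero covered branch leads from $Z_t$ to the zero state, since $v$ is minimal.

Two nonzero sections $t_1<t_2$ of $v$ begin with the same state and the same set $Z_t$. Repeat the branches of $v$ in sections $t_1,\dots,t_2-1$ periodically, together with the sets $Z_t$. This gives a periodic path $\omega'$ with nonzero output. It covers no nonzero codeword, because the last nonzero branch of such a codeword would lead from some $Z_t$ to the zero state.

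Consequently, two paths covered by $\omega'$ that have the same states at two times agree in between. So $\omega'$ covers at most $S^2$ doubly infinite paths. The shift by its period permutes them, so they are all periodic. By \eqref{eq:noncat}, they have distinct outputs. Choose among them a nonzero path $\omega$ whose support is minimal under inclusion. Then $\omega$ covers only $0$ and $\omega$. It avoids the zero state, since otherwise one period of it would be a nonzero codeword covered by $\omega'$.
\end{IEEEproof}

\begin{lemma}\label{lem:pattern}
Under the same assumption there is an irrational $\Lambda>2$ with the following property. Every open subinterval of $(1,2)$ contains a reduced fraction $m/q$ for which there are a minimal codeword $v$ and a sequence $\bs y$ such that:
\begin{itemize}
\item on the support of $v$, the sequence has $m$ entries $1$ and $q$ entries $-m/q$, and all other entries are $\Lambda$;
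\item $v$ has cost $0$, and every other nonzero codeword has positive cost.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
There is a constant $C$ such that, in a finite path covered by $\omega$, every branch other than the first and last $C$ belongs to $0$ or to $\omega$. Otherwise, shifts by periods and compactness would give a third doubly infinite covered path. Since $\omega$ avoids the zero state, these branches belong either all to $0$ or all to $\omega$.

Take a long piece of $\omega$ and join each end to the zero state by $\nu$ branches. Decompose the resulting codeword into minimal ones, and let $v$ be one that has a $1$ near the middle of the piece. Then $v$ follows $\omega$ on the piece, except possibly in $C$ sections at each end. So its weight $w$ can be made arbitrarily large. Moreover, the support of any finite path covered by $v$ differs in at most $C_1=2c(C+\nu)$ positions from a run of consecutive positions of the support of $v$. The run may be empty.

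For large $w$, the prime number theorem gives a prime $m$ with $m/(w-m)$ in the prescribed interval. Put $q=w-m$. Since $0<q<m$, the fraction $m/q$ is reduced. Give the $i$th position of the support of $v$ the value $-m/q$ if $\lfloor iq/w\rfloor>\lfloor(i-1)q/w\rfloor$, and the value $1$ otherwise. The partial sums are $i-(w/q)\lfloor iq/w\rfloor\in[0,3)$, and the total is $0$. Hence every finite path covered by $v$ costs at least $-C_2$, where $C_2=3+2C_1$.

Fix an irrational $\Lambda>2c+2C_2$. This choice depends only on the encoder. A codeword whose path has $k\ge1$ uncovered branches costs at least $k(\Lambda-2c)-(k+1)C_2>0$. The only covered codewords are $0$ and $v$.
\end{IEEEproof}

For $\alpha\in(1,2)$, consider the symmetric channels with six outputs on which $y$ takes the values $\pm1,\pm\alpha,\pm\Lambda$. We first restrict to
\[
\Pr(y=1)=p_1,\qquad \Pr(y=-\alpha)=p_2,\qquad \Pr(y=\Lambda)=1-p_1-p_2 .
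\]
By Corollary~\ref{cor}(ii), $\Pb$ has a Taylor series in $(p_1,p_2)$ at the origin.

Take $\mathcal I=[\Lambda,2\Lambda]$. If $L$ sections contain no reset block, then at least $\lfloor L/2h\rfloor$ of their entries differ from $\Lambda$. By Lemma~\ref{lem:window}, $\Pb$ and the polynomial $E[F_L]$ have the same coefficients in all total degrees below $\lfloor L/2h\rfloor$. In particular, the series has rational coefficients.

Let $m/q$ be as in Lemma~\ref{lem:pattern}, and take $L$ large. The coefficient of $p_1^mp_2^q$ is an integer linear combination of the values of $F_L$ on patterns with at most $m$ entries $1$ and at most $q$ entries $-\alpha$. The patterns with exactly these numbers enter with weight $1$. Each value is a step function of $\alpha$ with finitely many steps. We claim that the coefficient has a positive jump at $\alpha=m/q$.

The value of a pattern can change there only if two paths that are optimal at $\alpha=m/q$ use different numbers of entries $-\alpha$. Equating their costs gives
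\[
k\Lambda+m'-q'm/q=0
\]
with integers $k$, $m'$, $q'$, where we may assume $0<q'\le q$. Since $\Lambda$ is irrational and $m/q$ is reduced, $k=0$, $q'=q$, and $m'=m$. So the pattern has exactly $m$ entries $1$ and $q$ entries $-\alpha$, and one of the two paths uses none of them. That path is optimal and uses no negative entry, so it is the zero path.

For $\alpha$ slightly below $m/q$, every other path then has positive cost, and $F_L=0$. Slightly above, $F_L\ge0$. Thus no pattern makes a negative contribution to the jump. Finally, take the pattern of Lemma~\ref{lem:pattern}, placed so that a branch of $v$ with nonzero input is in the middle of the window. Slightly above $m/q$ the only optimal path is $v$, so $F_L>0$. This proves the claim.

Such jumps occur in every subinterval of $(1,2)$. Hence, for any given power series, the set of $\alpha$ that produce it is nowhere dense. On the other hand, only countably many power series with rational coefficients are algebraic. Indeed, a polynomial relation for such a series is a rational linear condition on the coefficients of the polynomial. So the relation can be chosen with rational coefficients, and each relation has finitely many solutions. Therefore the series is algebraic only for a set of $\alpha$ of the first Baire category.

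It remains to return to all six-output channels. Suppose that $\Pb$ satisfies a nonzero polynomial relation on an open set of the five free transition probabilities. By analyticity, the relation holds near the point $\Pr(y=\Lambda)=1$. Set the three probabilities other than $p_1,p_2$ to zero one at a time, each time first dividing the polynomial by the largest possible power of that variable. This gives a nonzero relation for the series in $(p_1,p_2)$. We have proved the following.

\begin{theorem}\label{th:finite}
For a noncatastrophic encoder, $\Pb$ is a rational function of the transition probabilities for every finite output alphabet and every fixed real metric if and only if the minimal codewords have bounded weight.

If their weights are unbounded, then there is a $\Lambda$ such that, for all $\alpha\in(1,2)$ outside a set of the first category, the bit error probability on the symmetric six-output channels with metric differences $\pm1,\pm\alpha,\pm\Lambda$ is not an algebraic function of the transition probabilities.
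\end{theorem}

\textit{Remark.} Lying in a common minimal codeword generates the decomposition of a code into a direct sum, and this relation is already transitive \cite{Whitney}. By Lemma~\ref{lem:zero}, minimal codewords of bounded weight have bounded span. So the rational case occurs only for direct sums of block codes of bounded length, such as the delayed repetition code with $G(D)=(1\quad D)$.

\section{Some Examples}\label{sec:examples}
\begin{example}
For uncoded transmission, $\Pb=Q(s)$, where $Q$ is the Gaussian tail function. A single quantizer from Section~\ref{sec:awgn}, with step $\Delta$, gives
\[
\tfrac12\big(Q(s-\Delta/2)+Q(s+\Delta/2)\big)=Q(s)+\frac{s\,e^{-s^2/2}}{8\sqrt{2\pi}}\,\Delta^2+O(\Delta^4).
\]
So even in this case the individual values $P(n)$ are only quadratically accurate. The rate in Theorem~\ref{th:awgn} comes from the extrapolation.
\end{example}

\begin{example}
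For $G(D)=(1\quad 1+D)$, the input $1+D+\dots+D^{k-1}$ gives a minimal codeword of weight $k+2$. By Theorem~\ref{th:finite}, the rational formula of Best et al.\ \cite{Best} has no algebraic counterpart for six outputs and general real metrics. The operator expression \eqref{eq:closed} still holds. It also covers the Z-channel with maximum-likelihood decoding, where the channel is asymmetric and $y$ can be infinite.
\end{example}

\begin{example}
Consider the BSC with crossover probability $p$, so that $y=\pm1$. Take $\mathcal I=[1,2]$ and $L=2h(k+1)$. By Lemma~\ref{lem:window}, $\Pb=E[F_L]+O(p^{k+1})$. Only the at most $(N+1)^k$ patterns with at most $k$ channel errors affect the coefficients of $p,\dots,p^k$, and each needs one forward and one backward pass through the window. So these coefficients can be computed exactly in $2^bS\,(2k\nu c)^{O(k)}$ arithmetic operations, without listing any metric states. In \cite{BHJK}, such series were obtained for encoders with at most $4$ states.
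\end{example}

\section{Conclusion}
The closed form expression for the bit error probability holds for all noncatastrophic encoders on binary-input memoryless channels once matrices are replaced by operators. For general real metrics this replacement cannot be avoided, except for direct sums of block codes. On the unquantized AWGN channel, finite matrices nevertheless determine the exact value with an error that decays faster than every power of the number of quantization levels.

We have not determined whether the exponent $\ln^2T$ is optimal, or whether $k$ digits can be computed in time polynomial in $k$. Theorem~\ref{th:awgn} is an asymptotic statement for a fixed encoder. Its constants deteriorate quickly with the number of encoder states, and we have not tested the rule numerically.

\begin{thebibliography}{99}
\bibitem{Viterbi} A. J. Viterbi, ``Convolutional codes and their performance in communication systems,'' \emph{IEEE Trans. Commun. Technol.}, vol.~19, no.~5, 1971.
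\bibitem{Best} M. R. Best, M. V. Burnashev, Y. L\'evy, A. Rabinovich, P. C. Fishburn, A. R. Calderbank, and D. J. Costello, Jr., ``On a technique to calculate the exact performance of a convolutional code,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~2, 1995.
\bibitem{Lentmaier} M. Lentmaier, D. V. Truhachev, and K. Sh. Zigangirov, ``Analytic expressions for the bit error probabilities of rate-1/2 memory 2 convolutional encoders,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~6, 2004.
\bibitem{BHJK} I. E. Bocharova, F. Hug, R. Johannesson, and B. D. Kudryashov, ``A closed form expression for the exact bit error probability for Viterbi decoding of convolutional codes,'' arXiv:1111.3820, 2011.
\bibitem{Kurkoski} B. M. Kurkoski, P. H. Siegel, and J. K. Wolf, ``Analysis of convolutional codes on the erasure channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, Chicago, 2004.
\bibitem{Mertens} H. Mertens and M. Van Droogenbroeck, ``Error-rate in Viterbi decoding of a duobinary signal in presence of noise and distortions: theory and simulation,'' arXiv:2209.01360, 2022.
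\bibitem{Kurmukova} A. Kurmukova, F. Ivanov, and V. Zyablov, ``Upper and lower bounds on bit-error rate for convolutional codes,'' arXiv:2211.10718, 2022.
\bibitem{RU} T. Richardson and R. Urbanke, \emph{Modern Coding Theory}. Cambridge Univ. Press, 2008.
\bibitem{KL} K. Kuljus and J. Lember, ``Asymptotic risks of Viterbi segmentation,'' arXiv:1002.3509, 2010.
\bibitem{LK} J. Lember and A. Koloydenko, ``A constructive proof of the existence of Viterbi processes,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~4, 2010.
\bibitem{Mairesse} J. Mairesse, ``Products of irreducible random matrices in the (max,+) algebra,'' \emph{Adv. Appl. Probab.}, vol.~29, 1997.
\bibitem{BH} F. Baccelli and D. Hong, ``Analytic expansions of max-plus Lyapunov exponents,'' \emph{Ann. Appl. Probab.}, vol.~10, 2000.
\bibitem{BR} M. Beck and S. Robins, \emph{Computing the Continuous Discretely}. Springer, 2007.
\bibitem{BV} R. Beier and B. V\"ocking, ``Typical properties of winners and losers in discrete optimization,'' \emph{SIAM J. Comput.}, vol.~35, 2006.
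\bibitem{RT} H. R\"oglin and S.-H. Teng, ``Smoothed analysis of multiobjective optimization,'' in \emph{Proc. IEEE Symp. Found. Comput. Sci.}, 2009.
\bibitem{Barvinok} A. Barvinok, ``Computing the Ehrhart quasi-polynomial of a rational simplex,'' \emph{Math. Comp.}, vol.~75, 2006.
\bibitem{DVP} B. Derrida, J. Vannimenus, and Y. Pomeau, ``Simple frustrated systems: chains, strips and squares,'' \emph{J. Phys. C}, vol.~11, 1978.
\bibitem{Whitney} H. Whitney, ``On the abstract properties of linear dependence,'' \emph{Amer. J. Math.}, vol.~57, 1935.
\end{thebibliography}

\end{document}
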